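\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand\sgn{\mathrm{sgn}}
\newcommand\diag{\mathrm{diag}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[An Elementary Construction for the Alternative Hypothesis]{Higher Correlations and the Alternative Hypothesis: An Elementary Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagarias and Rodgers proved that a sequence with half-integer gaps can satisfy all of the band-limited correlation formulas which Montgomery, Hejhal, and Rudnick and Sarnak found for zeros of the Riemann zeta function. Their proof rests on the existence and ergodicity of an infinite determinantal point process.

We give a short proof that uses neither point processes nor ergodic theory. The sequence is written down by concatenating finite words, each repeated a number of times prescribed by a determinant. It is verified by linear algebra, counting, and one application of Poisson summation.
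\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note is concerned with the following question: how much theory is needed to see that the \emph{Alternative Hypothesis} is compatible with the \emph{band-limited correlations} of zeta zeros? Both terms are recalled in the next section. The compatibility is a theorem of Lagarias and Rodgers \cite{LaRo20}, and the answer is that Poisson summation and basic properties of matrices suffice. We exhibit one specific sequence $\{c_j\}$ in $\frac12\ZZ$ and compute its correlations directly. The statement is Theorem \ref{thm:main}, and the whole proof is contained in Sections \ref{sec:weights} and \ref{sec:construction}.

\section{Local Statistics of Zeta Zeros}
\label{sec:background}

We begin with notation and background. No fact about the zeta function is used in the proofs.

\subsection{The Alternative Hypothesis}
If $\gamma_j$ runs in increasing order through the ordinates of the non-trivial zeros, the normalized zeros $\widetilde{\gamma}_j=\frac{1}{2\pi}\gamma_j\log|\gamma_j|$ have mean spacing $1$. The Alternative Hypothesis is the supposition that the distance from $\widetilde{\gamma}_{j+1}-\widetilde{\gamma}_j$ to the set $\{\frac12,1,\frac32,\dots\}$ tends to $0$.

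\subsection{The sine-determinant}
We write $e(y)=e^{2\pi i y}$ and $\one=(1,\dots,1)\in\RR^n$. Let
\begin{equation}
\label{eq:S}
S(y):=\int_{-1/2}^{1/2}e(y\theta)\,d\theta=\frac{\sin\pi y}{\pi y},
\qquad
D(x):=\det_{1\le i,j\le n}\big[S(x_i-x_j)\big],
\end{equation}
so that $S(0)=1$. Note that $D(x+t\one)=D(x)$ for real $t$, and that $D(x)=0$ when two coordinates of $x$ coincide.

\subsection{Band-limited correlations}
For $\eta$ in the Schwartz class $\mathcal{S}(\RR^n)$ put $\hat\eta(\xi)=\int_{\RR^n}\eta(x)e(-x\cdot\xi)\,d^nx$. Let $\mathcal{K}_n$ consist of those $\eta\in\mathcal{S}(\RR^n)$ for which
\begin{equation}
\label{eq:Kn}
\hat\eta(\xi)=0\quad\text{whenever}\quad \xi_1+\cdots+\xi_n=0\ \text{ and }\ |\xi_1|+\cdots+|\xi_n|\ge2 .
\end{equation}
This contains the class called $\mathcal{K}_n$ in \cite{LaRo20}, where the support of $\hat\eta$ is required to avoid such $\xi$. For $n=1$ the condition is empty, so $\mathcal{K}_1=\mathcal{S}(\RR)$.

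Assuming the Riemann Hypothesis, Montgomery \cite{Mo73} for $n=2$, Hejhal \cite{He94} for $n=3$, and Rudnick and Sarnak \cite{RuSa96} in general showed that the $n$-point correlations of normalized zeros agree with $D$ against band-limited test functions of this kind. See \cite[Theorem 2.4]{LaRo20} for the formulation relevant here.

\section{Main Result}
\label{sec:main}

Lagarias and Rodgers \cite[Theorem 3.1]{LaRo20} obtained a half-integer sequence with the same band-limited correlations by sampling a discrete sine process. They construct the process from Macchi's theorem \cite{Ma75}, quote general results on the uniqueness and ergodicity of determinantal processes, and apply Birkhoff's theorem to a countable dense set of test functions. Tao \cite{Ta19} independently reached a similar conclusion from a random configuration of roots of unity, whose scaling limit gives the same process (see also \cite{RoVa23}).

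We prove their theorem in the following form. The error term comes with no additional work.

\begin{thm}
\label{thm:main}
There is an explicit sequence $\{c_j\}_{j\in\ZZ}$, with
$$
c_{j+1}-c_j\in\{\tfrac12,1,\tfrac32,2,\dots\}\quad\text{for all } j,
$$
such that for every $n\ge1$, every $\eta\in\mathcal{K}_n$ and all $T\ge2$,
$$
\frac1T\int_T^{2T}\sum_{\substack{j_1,\dots,j_n\\ \mathrm{distinct}}}\eta(c_{j_1}-t,\dots,c_{j_n}-t)\,dt
=\int_{\RR^n}\eta(x)D(x)\,d^nx+O_\eta\Big(\frac1{\log T}\Big).
$$
\end{thm}

For $n=1$ we have $D=1$, and this is the density statement of \cite[Theorem 3.1]{LaRo20} for all Schwartz functions.

Several ingredients of the proof come from earlier work. The idea of sampling $D$ on the half-integers, its Fourier expansion \eqref{eq:D}, and the use of Poisson summation are from \cite{LaRo20}. The weights \eqref{eq:p} are the usual cylinder probabilities of a determinantal measure \cite{ShTa03}, written in terms of a contraction as in Poinas \cite{Po24}. Concatenating words with rounded multiplicities is a variant of Champernowne's construction \cite{Ch33}, used for general invariant measures by Madritsch and Mance \cite{MaMa16}. None of these results is assumed below. The contribution of this note is to show that the last two devices, which take a few lines each in this setting, replace all of the probability theory, and that the Fourier analysis can be done for the whole of $\mathcal{K}_n$ in one step.

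\section{Weights on finite words}
\label{sec:weights}

\subsection{Outline of the proof}
For a finite set $B\subset\ZZ$ define
$$
\rho(B):=2^{-|B|}\det_{i,j\in B}\Big[S\Big(\frac{i-j}{2}\Big)\Big],\qquad \rho(\varnothing):=1 .
$$
This is unchanged when $B$ is translated. We look for a set $A\subset\ZZ$ that contains translates of each $B$ with frequency $\rho(B)$, and the $c_j$ will be the points of $\frac12A$. Lemma \ref{lem:weights} realizes these frequencies as a weighted average over words of a fixed length. Lemma \ref{lem:poisson} shows that they give the required correlations. In Section \ref{sec:construction} we write out all the words in proportion to their weights. An average over positions then reproduces the weighted average by design, which is why no ergodicity is needed.

\subsection{Construction of the weights}
Fix $L\ge1$. Let $I$ be the $L\times L$ identity matrix, and define $H$ by $I+H=\big[S(\frac{i-j}{2})\big]_{1\le i,j\le L}$. To a word $w=(w_1,\dots,w_L)\in\{\pm1\}^L$ we give the weight
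\begin{equation}
\label{eq:p}
p(w):=\det\Big(\frac{I+\diag(w)H}{2}\Big).
\end{equation}

\begin{lem}
\label{lem:weights}
We have $p(w)\ge0$ for all $w\in\{\pm1\}^L$, and for every $B\subset\{1,\dots,L\}$,
\begin{equation}
\label{eq:marginal}
\sum_{w:\ w_i=1\ \text{for all}\ i\in B}p(w)=\rho(B).
\end{equation}
In particular the weights sum to $1$, and $0\le\rho(B)\le1$.
\end{lem}

\begin{proof}
For $v\in\RR^L$, \eqref{eq:S} gives
$$
v\cdot(I+H)v=\int_{-1/2}^{1/2}\Big|\sum_{j=1}^L v_j\,e(j\theta/2)\Big|^2d\theta .
$$
This lies between $0$ and the same integral over $[-1,1]$, which is $2|v|^2$. As $H$ is real and symmetric, its operator norm is at most $1$, and the same is then true of $\diag(w)H$. Hence the real polynomial $s\mapsto\det(I+s\,\diag(w)H)$ has no zero in $[0,1)$. It equals $1$ at $s=0$, so it is non-negative at $s=1$.

Row $i$ of the matrix in \eqref{eq:p} depends only on $w_i$, and its two possible values add up to row $i$ of $I$. The determinant is linear in each row, so the sum in \eqref{eq:marginal} is the determinant of the matrix whose $i$th row is taken from $\frac12(I+H)$ for $i\in B$ and from $I$ for $i\notin B$. Expanding along the latter rows leaves $\rho(B)$.
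\end{proof}

\subsection{Band-limited agreement}
For $\eta\in\mathcal{S}(\RR^n)$ and $k\in\ZZ^n$ put
$$
\beta(k):=\int_0^1\eta\Big(\frac{k-u\one}{2}\Big)\,du .
$$
These numbers decay faster than any power of $|k|$.

\begin{lem}
\label{lem:poisson}
If $\eta\in\mathcal{K}_n$, then
\begin{equation}
\label{eq:agreement}
2^{-n}\sum_{k\in\ZZ^n}\beta(k)\,D(k/2)=\int_{\RR^n}\eta(x)D(x)\,d^nx .
\end{equation}
\end{lem}

\begin{proof}
Expanding the determinant and inserting the integral for $S$, we have
\begin{equation}
\label{eq:D}
D(x)=\sum_{\sigma}\sgn(\sigma)\int_{[-\frac12,\frac12]^n}e\big(x\cdot(\theta-\theta^\sigma)\big)\,d^n\theta,
\end{equation}
where $\sigma$ runs over permutations of $\{1,\dots,n\}$ and $\theta^\sigma=(\theta_{\sigma(1)},\dots,\theta_{\sigma(n)})$. Thus $D$ and each of its derivatives is bounded, and $f:=\eta D$ is a Schwartz function. By the invariance of $D$ along $\one$ and Poisson summation, the left side of \eqref{eq:agreement} is
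$$
\int_0^1 2^{-n}\sum_{k\in\ZZ^n}f\Big(\frac{k-u\one}{2}\Big)du
=\int_0^1\sum_{h\in\ZZ^n}\hat f(2h)\,e(-u\,h\cdot\one)\,du
=\sum_{\substack{h\in\ZZ^n\\ h\cdot\one=0}}\hat f(2h).
$$
The term $h=0$ is the right side of \eqref{eq:agreement}. Any other $h$ in the last sum has at least two non-zero coordinates, and by \eqref{eq:D},
$$
\hat f(2h)=\sum_\sigma\sgn(\sigma)\int_{[-\frac12,\frac12]^n}\hat\eta(2h-\theta+\theta^\sigma)\,d^n\theta .
$$
The coordinates of $\xi=2h-\theta+\theta^\sigma$ sum to $0$, and $|\xi_i|\ge1$ wherever $h_i\ne0$. So $|\xi_1|+\cdots+|\xi_n|\ge2$, and the integrand vanishes by \eqref{eq:Kn}.
\end{proof}

\section{A construction by concatenation}
\label{sec:construction}

\subsection{The sequence}
For each integer $N\ge2$ we form a block $W_N$ by the following rule, in which $\log$ is the natural logarithm.
\begin{quote}
\emph{List the words $w$ of length $\lceil\log N\rceil$ in lexicographic order, with $+1$ before $-1$, writing each one $\lceil Np(w)\rceil$ times.}
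\end{quote}
Let $a_0a_1a_2\cdots$ be the infinite string $W_2W_3W_4\cdots$, and set
$$
A:=\{m\in\ZZ:\ a_{|m|}=1\}.
$$
For instance $W_2=(+)(-)$ and $W_3=(++)(+-)(+-)(-+)(-+)(--)$, so the non-negative points of $\frac12A$ begin $0,1,\frac32,2,3,\frac92,\frac{11}2$.

\begin{lem}
\label{lem:count}
Let $d\ge1$ and $M\ge2$ be integers and let $B\subset\{-d,\dots,d\}$. Then, with an absolute implied constant,
$$
\frac1M\,\#\{0\le m<M:\ m+B\subset A\}=\rho(B)+O\Big(\frac{d}{\log M}\Big).
$$
\end{lem}

\begin{proof}
Call a position $m$ \emph{good} if $m+B\subset A$. Consider first a single block $W_N$, and put $L=\lceil\log N\rceil$. Since $\log2<1$, we have $L2^L=O(N)$. By Lemma \ref{lem:weights} the block consists of $Q$ words of length $L$, where $N\le Q\le N+2^L$.

For $1\le r\le L$, look at the $Q$ positions that hold the $r$th letter of one of these words. If $d<r\le L-d$, such a position is good exactly when its word $w$ has $w_i=1$ for all $i\in r+B$. By \eqref{eq:marginal} the number of good ones is then
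$$
N\rho(r+B)+O(2^L)=Q\rho(B)+O(2^L).
$$
For each of the at most $2d$ other values of $r$ it is trivially $Q\rho(B)+O(N)$. Summing over $r$, we find $\rho(B)|W_N|+O(dN)$ good positions in $W_N$, where $|W_N|=LQ\asymp N\log N$ is the length of the block.

Now let $W_N$ be the block containing position $M$, so that $M\asymp N^2\log N$. We add up the earlier blocks and bound the contribution of $W_N$ by its length. The number of good $m$ in $[0,M)$ is thus $\rho(B)M+O(dN^2)$, and $N^2\asymp M/\log M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The set $A$ is symmetric, and it is infinite by Lemma \ref{lem:count}, as $\rho(\{0\})=\frac12$. So $\frac12A$ can be listed as a strictly increasing sequence $\{c_j\}_{j\in\ZZ}$, and all gaps lie in $\{\frac12,1,\frac32,\dots\}$.

Let $\eta\in\mathcal{K}_n$. The integrand on the left side of the theorem is
$$
F(t):=\sum_{\substack{k_1,\dots,k_n\in A\\ \mathrm{distinct}}}\eta(k/2-t\one),
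$$
which is bounded in $t$ because $\eta$ decays rapidly. Substitute $t=(m+u)/2$ with $m\in\ZZ$ and $0\le u<1$, and replace $k$ by $k+m\one$. For each integer $M\ge2$ this gives
$$
\frac2M\int_0^{M/2}F(t)\,dt
=\sum_{\substack{k_1,\dots,k_n\in\ZZ\\ \mathrm{distinct}}}\beta(k)\cdot\frac{\#\{0\le m<M:\ m+k_1,\dots,m+k_n\in A\}}{M}.
$$
By Lemma \ref{lem:count} the fraction on the right is $2^{-n}D(k/2)+O\big((1+|k|)/\log M\big)$, and $\sum_k(1+|k|)|\beta(k)|$ is finite. In the main term we may drop the condition that the $k_i$ be distinct, since $D(k/2)=0$ otherwise. Hence
\begin{equation}
\label{eq:all}
\frac2M\int_0^{M/2}F(t)\,dt=2^{-n}\sum_{k\in\ZZ^n}\beta(k)D(k/2)+O_\eta\Big(\frac1{\log M}\Big).
\end{equation}
Take $M=\lfloor 2T\rfloor$. Lemma \ref{lem:poisson} and the boundedness of $F$ give
$$
\int_0^TF(t)\,dt=T\int_{\RR^n}\eta(x)D(x)\,d^nx+O_\eta\Big(\frac{T}{\log T}\Big).
$$
Subtracting this from the same formula at $2T$ proves the theorem. \qed

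\section{Concluding Remarks}
\label{sec:remarks}

Condition \eqref{eq:Kn} was not used in deriving \eqref{eq:all}. That formula therefore gives the correlations of $\{c_j\}$ against every Schwartz function, and they are those of the Alternative Hypothesis point process \cite[Remark 4.8]{LaRo20}.

The process itself can be recovered from Section \ref{sec:weights}. Lemma \ref{lem:weights} gives a random subset of each finite interval of integers which contains each subset $B$ of that interval with probability $\rho(B)$. By inclusion-exclusion these probabilities determine its law, so the laws are consistent. Kolmogorov's extension theorem then yields a translation invariant random set $X\subset\ZZ$. If $u$ is uniform on $[0,1)$ and independent of $X$, then $\frac12(X-u)$ is a simple, $\RR$-translation invariant process with half-integer gaps. Its expected correlation sum is the left side of \eqref{eq:agreement}, and so Lemma \ref{lem:poisson} gives \cite[Theorem 4.7]{LaRo20}. The ergodic argument of \cite{LaRo20} shows in addition that almost every configuration has the right averages. Their main theorem does not require this, and we have not reproved it.

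Finally, Lagarias and Rodgers ask for a nice formula for the $j$th term of some sequence satisfying their theorem. The rule in Section \ref{sec:construction} is not a closed formula, but it is an algorithm. Indeed $Np(w)$ is a polynomial in $1/\pi$ with rational coefficients. Either this polynomial is constant or its value is irrational, and in both cases a finite computation determines $\lceil Np(w)\rceil$.

\end{document}
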